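\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\up}{{\uparrow}}
\newcommand{\cl}{\operatorname{cl}}

\title{Polytopologies for provability logic\\ with partially ordered modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The provability logic $\glp_P$ has one modality for each element of a partial order $P$. Its topological completeness was proved by Beklemishev and Gabelaia for $P=\omega$ and by Fern\'andez-Duque for all countable ordinals.

We find the exact range of this theorem: $\glp_P$ is topologically complete if and only if no infinite descending sequence in $P$ has a lower bound. In that case it is strongly complete, and it is the logic of a single space of cardinality at most $|P|+\aleph_0$. The criterion admits all ordinals, and also ill-founded orders such as the integers, which no refinement of the usual ordinal topologies can handle. For every remaining $P$ we axiomatize the logic of the class of all $\glp_P$-spaces.
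\end{abstract}

\section{Introduction}

In provability logic a box stands for derivability in a formal theory, and several boxes stand for theories of different strength. With one box we obtain the G\"odel--L\"ob logic, which is complete for arithmetic \cite{Sol} and for scattered topological spaces \cite{Esa}. With an $\omega$-sequence of boxes we obtain Japaridze's logic $\glp_\omega$ \cite{Jap}. It is Kripke incomplete, but Beklemishev and Gabelaia \cite{BG} proved that it is complete for its topological semantics.

Fern\'andez-Duque \cite{FD} extended their theorem to $\glp_\Lambda$ for every countable ordinal $\Lambda$, using spaces and ambiances (spaces with restricted valuations) on ordinals below $e^{1+\Lambda}1$. The uncountable case is recorded as open in \cite{Agu,BW}. Aguilera \cite{Agu} satisfies each consistent formula using generalized Icard topologies for its finitely many modalities, but these do not form a model of the whole logic. For $\Lambda=\omega$ more is known. Shamkanov \cite{Sh20,Sh25} proved strong and global completeness, Beklemishev and Wang \cite{BW} gave an explicit complete ambiance, and Golshani \cite{Gol} treated the canonical ordinal topologies under additional set-theoretic assumptions.

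The axioms of the logic do not require the modalities to be well-ordered. Beklemishev, Fern\'andez-Duque and Joosten \cite{BFJ} introduced $\glp_P$ for an arbitrary linear order $P$, with progressions of theories along ill-founded recursive orders in mind, and their definition makes sense for any partial order. One may therefore ask for which $P$ the logic is topologically complete.

We answer this question in $\mathsf{ZFC}$. \emph{The logic $\glp_P$ is topologically complete exactly when no infinite descending sequence in $P$ has a lower bound} (Theorem~\ref{main}). For arbitrary $P$, the logic of all $\glp_P$-spaces is obtained by adding $[a]\bot$ for each $a$ that lies above such a bounded sequence (Theorem~\ref{logic}). For ordinals of any cardinality we retain the optimal bound on ranks from \cite{FD} (Corollary~\ref{ordinals}).

There are two difficulties. First, the spaces of \cite{BG,FD} are built by recursion on the modalities, each topology being a maximal refinement chosen after the earlier ones. Along a descending sequence this recursion cannot start. We instead attach one filter to each point and maximize all the filters at once. Second, the reduction to Beklemishev's logic $\mathsf J$ \cite{Bek} and the $d$-products of \cite{BG} follow a linear ordering of the modalities. We replace them by a finite tree extracted from the canonical model, and by the product of a space with a Kripke frame that need not satisfy L\"ob's axiom.

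Several ideas come from earlier work. The use of maximality to show that an open set is either large or negligible near a point is from \cite{BG}. Hyperlogarithms are from \cite{FJ}, and their use as rank functions is from \cite{FD}. Our trees are relatives of the tree-like frames of \cite{Bek}. The step from completeness to strong completeness is Shehtman's ultrabouquet construction \cite{She}; for $\glp_\omega$ this implication is noted in \cite{Sh20}.

\paragraph{Layout.} Sections~\ref{slogic}--\ref{sord} fix the logic, its semantics and the ordinal functions that we use. Sections~\ref{sfil} and~\ref{smax} construct a non-trivial space for each order that meets the criterion. Section~\ref{sop} gives two operations on spaces, and Section~\ref{stree} associates a finite tree with each consistent formula. Completeness is proved in Section~\ref{scomp} and its converse in Section~\ref{sconv}.

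\section{The logic $\glp_P$}\label{slogic}

Let $P$ be a partial order. Formulas are built from $\top$ and countably many variables by $\neg$, $\wedge$ and the modalities $[a]$ for $a\in P$. We abbreviate $\neg[a]\neg$ by $\langle a\rangle$. The logic $\glp_P$ has modus ponens and necessitation for each $[a]$ as rules. Its axioms are the tautologies and
\begin{enumerate}
\item $[a](\phi\to\psi)\to([a]\phi\to[a]\psi)$,
\item $[a]([a]\phi\to\phi)\to[a]\phi$,
\item $[a]\phi\to[c]\phi$ for $a<c$,
\item $\langle a\rangle\phi\to[c]\langle a\rangle\phi$ for $a<c$.
\end{enumerate}
As usual, $[a]\phi\to[a][a]\phi$ is derivable. For maximal consistent sets $w,w'$, write $w\,R_a\,w'$ if $\chi\in w'$ whenever $[a]\chi\in w$.

\begin{lemma}\label{canon}
Let $w$ be a maximal consistent set.
\begin{enumerate}
\item If $[a]\chi\notin w$, there is $w'$ with $w\,R_a\,w'$ and $\chi\notin w'$.
\item Each $R_a$ is transitive, and $R_c\subseteq R_a$ for $a\le c$.
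\item If $a<c$ and $w\,R_c\,w'$, then $[a]\chi\in w$ if and only if $[a]\chi\in w'$.
\item If $\psi\in w$, there is $w'$ containing $\psi\wedge[a]\neg\psi$ such that $w'=w$ or $w\,R_a\,w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items are standard. The third holds because $[a]\chi\to[c][a]\chi$ and $\neg[a]\chi\to[c]\neg[a]\chi$ are derivable. For the fourth, take $w'=w$ if $[a]\neg\psi\in w$. Otherwise $\langle a\rangle(\psi\wedge[a]\neg\psi)\in w$ by L\"ob's axiom, and the first item applies.
\end{proof}

\begin{definition}
The order $P$ is \emph{locally well-founded} if $\up p=\{a:a\ge p\}$ is well-founded for every $p\in P$. Equivalently, no infinite strictly descending sequence in $P$ has a lower bound.
\end{definition}

\begin{example}
Well-founded orders are locally well-founded. So are the integers, and the finite subsets of any set under reverse inclusion. The rationals are not, and neither are the negative integers with a least element adjoined.
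\end{example}

\section{Topological semantics}\label{stop}

For a topology $\T$ on $X$, let $dA$ be the set of limit points of $A\subseteq X$. The topology is \emph{scattered} if each non-empty set has an isolated point. In that case the transfinite iterates $d^\alpha X$ eventually vanish. The \emph{rank} of $x$ is the largest $\alpha$ with $x\in d^\alpha X$, and the rank of the space is the least $\alpha$ with $d^\alpha X=\varnothing$. We use the following standard facts about scattered spaces (see \cite{BG,FD}).
\begin{itemize}
\item Every neighborhood of $x$ contains points of each rank below that of $x$.
\item Every neighborhood of $x$ contains an open $U\ni x$ such that $U\setminus\{x\}$ is open and consists of points of smaller rank than $x$.
\item $ddA\subseteq dA$, and hence $d(\cl A)=dA$.
\end{itemize}

\begin{definition}
A \emph{$\glp_P$-space} is a set $X$ with scattered topologies $\T_a$, $a\in P$, such that whenever $a<c$ we have $\T_a\subseteq\T_c$ and
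\begin{equation}\label{glpcond}
d_aA\in\T_c
\end{equation}
for all $A\subseteq X$. Here $d_a$ is the derived set operator of $\T_a$.

A \emph{provability ambiance} is defined in the same way, except that \eqref{glpcond} is required only for $A$ in a given Boolean algebra of subsets of $X$ that is closed under every $d_a$.
\end{definition}

A valuation assigns a set to each variable, which in an ambiance must belong to the algebra. The connectives are read as Boolean operations and $\langle a\rangle$ as $d_a$. The logic $\glp_P$ is sound for both kinds of structure; the verification in \cite{BG,FD} involves only two modalities at a time. The logic is \emph{complete} for a class if each consistent formula is true at some point of some member under some valuation. It is \emph{strongly complete} if the same holds for each consistent set of formulas.

Topological sums of $\glp_P$-spaces are $\glp_P$-spaces. So are arbitrary subspaces, because the derived set of $A\subseteq Y$ in a subspace $Y$ is $Y\cap d_aA$.

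\section{Operations on ordinals}\label{sord}

Let $\ell0=0$ and $\ell(\alpha+\omega^\beta)=\beta$. Thus $\ell\gamma>0$ exactly when $\gamma$ is a limit ordinal. We use the hyperexponentials $e^\xi$ and hyperlogarithms $\ell^\xi$ of \cite{FJ}, and the Icard topologies $\I_\lambda$ on an arbitrary ordinal. The following facts are taken from \cite{FJ} and \cite[Sections 4 and 6]{FD}.

\begin{prop}\label{hyper}\
\begin{enumerate}
\item Each $e^\xi$ is a normal function with $e^\xi0=0$. Moreover $e^0$ is the identity, $e^1\gamma=-1+\omega^\gamma$ and $e^{\xi+\zeta}=e^\xi e^\zeta$. For limit $\xi$ we have $e^\xi(\gamma+1)=\sup_{\eta<\xi}e^\eta(e^\xi\gamma+1)$.
\item $\ell^0$ is the identity, $\ell^1=\ell$, $\ell^{\xi+\zeta}=\ell^\zeta\ell^\xi$ and $\ell^\xi e^\xi\gamma=\gamma$. For fixed $\gamma$, the sequence $\ell^\xi\gamma$ is non-increasing in $\xi$ and eventually zero.
\item The topologies $\I_\lambda$ are scattered and increase with $\lambda$, and $\I_0$ consists of the initial segments. The rank function of $\I_\lambda$ is $\ell^\lambda$. For $\xi<\lambda$ the sets $\{\gamma:\ell^\xi\gamma>\alpha\}$ are $\I_\lambda$-open. For limit $\lambda$, the union $\bigcup_{\xi<\lambda}\I_\xi$ is a base of $\I_\lambda$.
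\end{enumerate}
\end{prop}

Induction on the clauses of the first item gives $|e^\xi\gamma|\le|\xi|+|\gamma|+\aleph_0$. The second item gives
\begin{equation}\label{limit}
\text{if $\lambda'<\lambda$ and $\ell^\lambda\gamma>0$, then $\ell^{\lambda'}\gamma$ is a limit ordinal,}
\end{equation}
since $\ell(\ell^{\lambda'}\gamma)\ge\ell^\lambda\gamma$.

\begin{definition}
The \emph{critical level} of a limit ordinal $\gamma$ is the least $m$ such that $\ell^m\gamma$ is not a limit ordinal.
\end{definition}

\begin{lemma}\label{crit}
Let $\gamma$ be a limit ordinal with critical level $m$. Then $m>0$, $\ell^m\gamma$ is a successor ordinal $\beta+1$, and $\ell^\lambda\gamma=0$ for $\lambda>m$. Given finitely many $\lambda_i<m$ and $\alpha_i<\ell^{\lambda_i}\gamma$, there is $t<\gamma$ such that
\[
\ell^mt=\beta\qquad\text{and}\qquad\alpha_i<\ell^{\lambda_i}t<\ell^{\lambda_i}\gamma\ \text{ for all }i.
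\]
\end{lemma}

\begin{proof}
Clearly $m>0$. If $m=\nu+1$, then $\ell^m\gamma>0$ because $\ell^\nu\gamma$ is a limit. If $m$ is a limit, then $\gamma$ is not isolated in any $\I_\nu$ with $\nu<m$. Hence it is not isolated in $\I_m$, and again $\ell^m\gamma>0$. So $\ell^m\gamma$ is a successor and $\ell^{m+1}\gamma=0$.

For each $i$, choose an $\I_{\lambda_i}$-neighborhood of $\gamma$ whose other points have rank below $\ell^{\lambda_i}\gamma$. Intersect these neighborhoods with $[0,\gamma]$ and with the sets $\{t:\ell^{\lambda_i}t>\alpha_i\}$. The result is an $\I_m$-neighborhood of $\gamma$, so it contains a point $t$ of $\I_m$-rank $\beta$.
\end{proof}

\section{Filter systems}\label{sfil}

In this section and the next, $P$ is a non-empty locally well-founded order. We want to assign ordinal levels to the modalities. This cannot be done once and for all, so each point of our space will assign levels to a part of $P$, and nearby points will extend the assignment downwards.

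For $a\ge p$, let $h_p(a)=1+\alpha$, where $\alpha$ is the rank of $a$ in the well-founded set $\up p$. Let $\kappa$ be the least ordinal above all the $h_p(a)$. Then $|\kappa|\le|P|+\aleph_0$.

\begin{definition}
For a finite sequence $\sigma=(p_0,\dots,p_{k-1})$ in $P$, put $U_\sigma=\bigcup_{i<k}\up p_i$. For $a\in U_\sigma$, let $i$ be least with $a\ge p_i$, and put
\[
\lambda_\sigma(a)=\kappa\cdot(k-1-i)+h_{p_i}(a).
\]
\end{definition}

The set $U_\sigma$ is upward closed, and $\lambda_\sigma$ is positive and strictly increasing on it. If $\tau$ extends $\sigma$ by $j$ entries, then
\begin{equation}\label{shift}
\lambda_\tau(a)=\kappa\cdot j+\lambda_\sigma(a)\ \text{ for }a\in U_\sigma,
\qquad
\lambda_\tau(a)<\kappa\cdot j\ \text{ for }a\in U_\tau\setminus U_\sigma.
\end{equation}

Let $\theta=e^{\kappa\cdot\omega}1$. Since $e^{\kappa\cdot j}\theta=\theta$ for finite $j$, the ordinal $\theta$ is closed under each $e^{\kappa\cdot j}$. Let $X$ be the set of pairs $(\sigma,\gamma)$, where $\sigma$ is a finite sequence in $P$ and $\gamma<\theta$. Then $|X|\le|P|+\aleph_0$. We call $(\sigma,\gamma)$ \emph{live} if $\gamma$ is a limit ordinal.

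A point $y=(\tau,\delta)$ is \emph{beyond} $\sigma$ if $\tau$ extends $\sigma$ by some number $j\ge1$ of entries. For such $y$ and any ordinal $\lambda$ we put
\[
y(\sigma,\lambda)=\ell^{\kappa\cdot j+\lambda}\delta .
\]
Note that $y(\sigma,\lambda)$ determines $y(\sigma,\mu)$ for $\mu\ge\lambda$, since $y(\sigma,\mu)=\ell^{-\lambda+\mu}y(\sigma,\lambda)$. For finite $S\subseteq P$ and ordinals $\lambda,\alpha,\alpha'$, define
\begin{align*}
C(\sigma,S)&=\{(\tau,\delta)\text{ beyond }\sigma: S\subseteq U_\tau\},\\
B(\sigma,\lambda,\alpha,\alpha')&=\{y\text{ beyond }\sigma:\alpha\le y(\sigma,\lambda)<\alpha'\}.
\end{align*}

\begin{definition}
For live $x=(\sigma,\gamma)$, let $F_0(x)$ be the filter on $X$ generated by all sets $C(\sigma,S)$ and all sets $B(\sigma,\lambda,\alpha,\ell^\lambda\gamma)$ with $\alpha<\ell^\lambda\gamma$.
\end{definition}

\begin{lemma}\label{proper}\
\begin{enumerate}
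\item For live $x$, the filter $F_0(x)$ is proper and contains $X\setminus\{x\}$.
\item If $z$ is beyond $\sigma$ and $\alpha<z(\sigma,\lambda)$, then $z$ is live and $F_0(z)$ contains $B(\sigma,\lambda,\alpha,z(\sigma,\lambda))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $x=(\sigma,\gamma)$ and take finitely many generators. Those of the second kind have $\lambda\le m$, where $m$ is the critical level of $\gamma$. Lemma~\ref{crit} gives $t<\gamma$ with $\alpha\le\ell^\lambda t<\ell^\lambda\gamma$ for each of them. Extend $\sigma$ to $\tau$ by $j\ge1$ entries that include the elements of all the sets $S$ involved. Then $(\tau,e^{\kappa\cdot j}t)$ belongs to all the chosen generators. Also $x\notin C(\sigma,\varnothing)$.

2. Let $z=(\tau,\delta)$, where $\tau$ extends $\sigma$ by $j$ entries. By \eqref{limit}, $\delta$ is a limit. Every $y$ beyond $\tau$ satisfies $y(\sigma,\lambda)=y(\tau,\kappa\cdot j+\lambda)$. So the set in question contains the generator $B(\tau,\kappa\cdot j+\lambda,\alpha,\ell^{\kappa\cdot j+\lambda}\delta)$.
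\end{proof}

For $a\in P$ and $x=(\sigma,\gamma)$, put
\[
r_a(x)=\begin{cases}\ell^{\lambda_\sigma(a)}\gamma&\text{if }a\in U_\sigma,\\ \theta&\text{otherwise,}\end{cases}
\qquad
N_a=\{x: x\text{ is live and }r_a(x)>0\}.
\]
If $a<c$, then $r_a\ge r_c$, and so $N_c\subseteq N_a$. By \eqref{shift}, if $a\in U_\sigma$ and $y$ is beyond $\sigma$, then $r_a(y)=y(\sigma,\lambda_\sigma(a))$.

\begin{definition}[filter system]
A \emph{filter system} $F$ assigns to each live $x$ a proper filter $F(x)\supseteq F_0(x)$ on $X$. It determines the topologies
\[
\T_a^F=\{V\subseteq X: V\in F(x)\text{ for all }x\in V\cap N_a\}.
\]
\end{definition}

Enlarging the filters enlarges the topologies. We omit the superscript when $F$ is fixed.

\begin{lemma}\label{scat}
In every filter system, each $\T_a$ is scattered and $\T_a\subseteq\T_c$ for $a<c$. If $x\in N_a$ and $A\in F(x)$, then $x\in d_aA$.
\end{lemma}

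\begin{proof}
The inclusion follows from $N_c\subseteq N_a$. If $x=(\sigma,\gamma)\in N_a$, then $\{y:r_a(y)<r_a(x)\}\in F(x)$. Indeed, this set contains $B(\sigma,\lambda_\sigma(a),0,r_a(x))$ when $a\in U_\sigma$, and it contains $C(\sigma,\{a\})$ otherwise. It follows that $\{x\}\cup\{y:r_a(y)<r_a(x)\}$ is $\T_a$-open for every $x\in X$. So in any non-empty set, a point with least $r_a$ is isolated.

Finally, each $\T_a$-neighborhood of $x\in N_a$ belongs to the proper filter $F(x)$, and therefore meets $A\setminus\{x\}$.
\end{proof}

The next lemma holds however the filters have been enlarged. This is what allows us to maximize all of them simultaneously.

\begin{definition}
Given a filter system $F$, call $V\subseteq X$ \emph{$(\sigma,\lambda)$-stable} if $V\in F(z)$ for every $z\in V$ that is beyond $\sigma$ and has $z(\sigma,\lambda)>0$.
\end{definition}

\begin{lemma}\label{descent}
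Let $F$ be a filter system.
\begin{enumerate}
\item Finite intersections of $(\sigma,\lambda)$-stable sets are $(\sigma,\lambda)$-stable, and so are
\begin{enumerate}
\item the sets $C(\sigma,S)$;
\item the sets $B(\sigma,\lambda',\alpha+1,\alpha')$ with $\lambda'<\lambda$;
\item the $\T_a$-open sets, provided that $a\notin U_\sigma$ or $\lambda_\sigma(a)\le\lambda$.
\end{enumerate}
\item If $V$ is $(\sigma,\lambda)$-stable, $z\in V$ is beyond $\sigma$, and $t<z(\sigma,\lambda)$, then $V$ contains a point $y$ beyond $\sigma$ with $y(\sigma,\lambda)=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Closure under intersections is clear. Let $z=(\tau,\delta)$ be a point of the set in question such that $\tau$ extends $\sigma$ by $j\ge1$ entries and $z(\sigma,\lambda)>0$. In case (a), the set contains $C(\tau,\varnothing)$. In case (b), $z(\sigma,\lambda')$ is a limit by \eqref{limit}. It therefore exceeds $\alpha+1$, and Lemma~\ref{proper}(2) applies. In case (c), \eqref{shift} shows that $a\notin U_\tau$ or $\lambda_\tau(a)\le\kappa\cdot j+\lambda$. Either way $z\in N_a$, so each $\T_a$-open set containing $z$ lies in $F(z)$.

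2. Both $V$ and $B(\sigma,\lambda,t,z(\sigma,\lambda))$ belong to the proper filter $F(z)$. Hence $V$ contains a point $z'$ beyond $\sigma$ with $t\le z'(\sigma,\lambda)<z(\sigma,\lambda)$. The claim follows by induction on $z(\sigma,\lambda)$.
\end{proof}

\section{Maximal systems}\label{smax}

For live $x=(\sigma,\gamma)$, let $m$ be the critical level of $\gamma$ and put
\[
J(x)=\{a\in P: a\notin U_\sigma\text{ or }\lambda_\sigma(a)<m\}.
\]
If $a<c$ and $x\in N_c$, then $a\in J(x)$. Indeed, if $a\in U_\sigma$, then $c\in U_\sigma$ and $\lambda_\sigma(a)<\lambda_\sigma(c)\le m$.

\begin{definition}
A filter system $F$ is \emph{admissible} if each $F(x)$ is generated by $F_0(x)$ together with some members of $\bigcup_{a\in J(x)}\T_a^F$.
\end{definition}

The system $F_0$ is admissible. The pointwise union of a non-empty chain of admissible systems is admissible, since its filters are proper and open sets remain open. By Zorn's lemma there is a maximal admissible system.

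\begin{lemma}\label{maximal}
If $F$ is a maximal admissible system, then $(X,(\T_a^F)_{a\in P})$ is a $\glp_P$-space.
\end{lemma}

\begin{proof}
By Lemma~\ref{scat}, only \eqref{glpcond} remains. Let $a<c$ and $A\subseteq X$, and let $x=(\sigma,\gamma)\in d_aA\cap N_c$. We must show that $d_aA\in F(x)$. Let $m$ be the critical level of $\gamma$, and write $\ell^m\gamma=\beta+1$.

Consider the $\T_a$-open set $O=X\setminus\cl_aA$. If $O$ belonged to $F(x)$, then $O\cup\{x\}$ would be $\T_a$-open, contradicting $x\in d_aA$. So $O\notin F(x)$. If $O$ met every member of $F(x)$, then adding it to $F(x)$ would give a larger admissible system, because $a\in J(x)$. Hence some member of $F(x)$ is contained in $\cl_aA$. By admissibility we obtain an inclusion
\begin{equation}\label{inside}
\bigcap_{k<n}V_k\ \cap\ C(\sigma,S)\ \cap\ \bigcap_{i\le q}B(\sigma,\lambda_i,\alpha_i,\ell^{\lambda_i}\gamma)\ \cap\ B(\sigma,m,\beta,\beta+1)\ \subseteq\ \cl_aA.
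\end{equation}
Here $V_k\in F(x)\cap\T_{a_k}$ with $a_k\in J(x)$, and $\lambda_0<\dots<\lambda_q<m$, and $\alpha_i<\ell^{\lambda_i}\gamma$. After adding one more factor if necessary, we may assume that $\lambda:=\lambda_q$ satisfies $\lambda\ge\lambda_\sigma(b)$ for every $b\in\{a,a_0,\dots,a_{n-1}\}\cap U_\sigma$. Put
\[
V=\bigcap_{k<n}V_k\ \cap\ C(\sigma,S)\ \cap\ \bigcap_{i<q}B(\sigma,\lambda_i,\alpha_i+1,\ell^{\lambda_i}\gamma).
\]
The ordinals $\ell^{\lambda_i}\gamma$ are limits, so $V\in F(x)$. By Lemma~\ref{descent}(1), $V$ and all $\T_a$-open sets are $(\sigma,\lambda)$-stable.

By Lemma~\ref{crit} there is $t_0$ with $\alpha_q<\ell^\lambda t_0<\ell^\lambda\gamma$ and $\ell^mt_0=\beta$. Let $t=\ell^\lambda t_0$. Every $y\in V$ with $y(\sigma,\lambda)=t$ has $y(\sigma,m)=\beta$, and so lies in $\cl_aA$ by \eqref{inside}.

Now let $z\in V$ satisfy $z(\sigma,\lambda)>t$, and let $G$ be a $\T_a$-open neighborhood of $z$. By Lemma~\ref{descent}(2), $G\cap V$ contains a point $y$ with $y(\sigma,\lambda)=t$. Then $y\ne z$ and $y\in\cl_aA$. This shows that $z\in d_a(\cl_aA)=d_aA$. Therefore $d_aA$ contains $V\cap B(\sigma,\lambda,t+1,\ell^\lambda\gamma)$, which belongs to $F(x)$.
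\end{proof}

\begin{theorem}\label{exist}
Let $P$ be locally well-founded. There is a $\glp_P$-space $X$ of cardinality at most $|P|+\aleph_0$, and a topology on $X$ that refines every $\T_a$ and has $d^nX\neq\varnothing$ for all $n<\omega$.
\end{theorem}

\begin{proof}
Adjoin a new greatest element $\infty$ to $P$. The resulting order is still locally well-founded, and we apply Lemma~\ref{maximal} to it. The required topology is $\T_\infty$.

We claim that if $x=(\sigma,\gamma)$, $\sigma$ is non-empty and $r_\infty(x)\ge n$, then $x\in d_\infty^nX$. This is trivial for $n=0$. If $r_\infty(x)\ge n+1$, then $x\in N_\infty$ by \eqref{limit}, and $F(x)$ contains $B(\sigma,\lambda_\sigma(\infty),n,r_\infty(x))$. By induction this set lies in $d_\infty^nX$, so $x\in d_\infty^{n+1}X$ by Lemma~\ref{scat}. Finally, the point $((\infty),\omega^n)$ has $r_\infty=n$.
\end{proof}

\section{Operations on spaces}\label{sop}

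From now on $P$ is an arbitrary partial order unless we say otherwise. Our first operation combines a space with a Kripke frame for the axioms other than L\"ob's. The space alone will make the product scattered.

\begin{definition}
A \emph{$P$-frame} is a set $W$ with relations $Q_a$, $a\in P$, such that
\begin{enumerate}
\item each $Q_a$ is transitive;
\item $Q_c\subseteq Q_a$ for $a<c$;
\item if $a<c$ and $v\in Q_c(u)$, then $Q_a(v)=Q_a(u)$.
\end{enumerate}
Here $Q_a(u)=\{v:u\,Q_a\,v\}$, and the relations may have reflexive points.
\end{definition}

Let $X$ be a $\glp_P$-space and $W$ a $P$-frame. Declare $O\subseteq X\times W$ to be \emph{$a$-open} if for each $(x,u)\in O$ there is a $\T_a$-neighborhood $U$ of $x$ with $(U\setminus\{x\})\times Q_a(u)\subseteq O$. These sets form a topology, whose derived set operator we denote by $d_a'$.

\begin{lemma}\label{product}
With these topologies, $X\times W$ is a $\glp_P$-space. For $A\subseteq X\times W$,
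\begin{equation}\label{deriv}
(x,u)\in d_a'A\iff x\in d_a\{y:(y,v)\in A\text{ for some }v\in Q_a(u)\}.
\end{equation}
The $a$-rank of $(x,u)$ is at most the $\T_a$-rank of $x$.
\end{lemma}

\begin{proof}
If $U\ni x$ and $U\setminus\{x\}$ are both $\T_a$-open, then
\[
\{(x,u)\}\cup\big((U\setminus\{x\})\times Q_a(u)\big)
\]
is $a$-open, by the transitivity of $Q_a$. These sets form a neighborhood base at $(x,u)$, which gives \eqref{deriv}. We may choose $U$ so that its other points have smaller rank than $x$. This shows that the product is scattered and gives the bound on ranks.

Let $a<c$. Every $a$-open set is $c$-open, since $\T_a\subseteq\T_c$ and $Q_c\subseteq Q_a$. Suppose $(x,u)\in d_a'A$, and let $U$ be the derived set on the right of \eqref{deriv}. It is a $\T_c$-open neighborhood of $x$. If $y\in U$ and $v\in Q_c(u)$, then $Q_a(v)=Q_a(u)$, so $(y,v)\in d'_aA$ by \eqref{deriv}. Thus $d_a'A$ is $c$-open.
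\end{proof}

The second operation is the ultrabouquet of \cite{She}.

\begin{lemma}\label{bouquet}
If each finite subset of a set $\Gamma$ of formulas is satisfiable in a $\glp_P$-space, then so is $\Gamma$.
\end{lemma}

\begin{proof}
For each finite $i\subseteq\Gamma$, take a model on a space $X_i$ satisfying $i$ at a point $x_i$. Let $\mathcal U$ be an ultrafilter on the set of such $i$ that contains $\{i:\phi\in i\}$ for each $\phi\in\Gamma$. Add a new point $*$ to the disjoint union of the $X_i$. Declare $O$ to be $a$-open if every $O\cap X_i$ is $a$-open and, in case $*\in O$, the set $(O\cap X_i)\cup\{x_i\}$ is $a$-open for $\mathcal U$-almost all $i$.

These topologies are scattered and increasing, and each $X_i$ is an open subspace. Each $x_i$ has a base of open neighborhoods that remain open when $x_i$ is removed. Hence
\[
*\in d_aA\iff x_i\in d_a(A\cap X_i)\text{ for $\mathcal U$-almost all }i.
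\]
This equivalence gives \eqref{glpcond}. Make a variable true at $*$ when it is true at almost all $x_i$. By induction the same equivalence holds for every formula, so $\Gamma$ is true at $*$.
\end{proof}

\section{Witness trees}\label{stree}

Fix a $\glp_P$-consistent formula $\phi$. Let $\Sigma$ be its set of subformulas, $E\subseteq P$ the finite set of its modalities, and $D$ its modal depth. The \emph{type} of a maximal consistent set $w$ is the conjunction of the members of $\Sigma\cap w$ and the negations of the members of $\Sigma\setminus w$.

We consider rooted trees whose edges are labelled by elements of $E$. For a node $u$, let $s(u)$ be the least number of consecutive pieces into which the sequence of labels from the root to $u$ can be cut so that each piece has a lower bound in $E$. The root has $s=0$. Passing to a child does not decrease $s$, and increases it by at most one.

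\begin{lemma}\label{tree}
There is a finite labelled tree $W$, with a maximal consistent set $w_u$ at each node $u$, such that $\phi$ belongs to the set at the root and the following hold.
\begin{enumerate}
\item Let $v$ be a child of $u$ along an edge labelled $c$, and let $[a]\chi\in\Sigma$. If $a\le c$ and $[a]\chi\in w_u$, then $\chi,[a]\chi\in w_v$. If $a<c$ and $[a]\chi\in w_v$, then $[a]\chi\in w_u$.
\item If $s(u)<D$ and $[c]\chi\in\Sigma\setminus w_u$, then $u$ has a child $v$ along an edge labelled $c$ with $\chi\notin w_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an enumeration of $E$. The \emph{age} of $b\in E$ at a node $u$ is the length of the longest final segment of the path to $u$ whose labels are all $\ge b$. The \emph{focus} of $u$ is the first element of $E$ of maximal age at $u$.

Place at the root any maximal consistent set containing $\phi$. Nodes with $s(u)\ge D$ receive no children. Suppose that $s(u)<D$, that $b$ is the focus of $u$, and that $\psi_u$ is the type of $w_u$. By Lemma~\ref{canon}(4), choose $w_u'$ containing $\psi_u\wedge[b]\neg\psi_u$ such that $w_u'=w_u$ or $w_u\,R_b\,w_u'$. For each $[c]\chi\in\Sigma\setminus w_u'$, give $u$ a child $v$ along an edge labelled $c$, with $w_u'\,R_c\,w_v$ and $\chi\notin w_v$. Since $w_u$ and $w_u'$ agree on $\Sigma$, both conditions follow from Lemma~\ref{canon}.

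The tree is finitely branching, so it remains to exclude an infinite branch $u_0,u_1,\dots$. On such a branch $s(u_k)<D$ for all $k$. Then some $b\in E$ lies below all but finitely many of its labels. Otherwise the branch would split into infinitely many finite stretches, none with a lower bound in $E$. Each of these stretches would need a cut in its interior, and $s$ would be unbounded.

Among the elements $b$ with this property, consider those whose final run of labels $\ge b$ starts earliest, and let $b$ be the first of them in the enumeration. From some $k_0$ on, $b$ is the focus of $u_k$ and all labels are $\ge b$. By Lemma~\ref{canon}(2), $w'_{u_k}\,R_b\,w_{u_l}$ whenever $k_0\le k<l$. Since $[b]\neg\psi_{u_k}\in w'_{u_k}$, the types $\psi_{u_k}$ for $k\ge k_0$ are pairwise distinct. This is impossible, as there are only finitely many types.
\end{proof}

We now define relations on $W$ for all $a\in P$, including those that do not occur in $\phi$. Let $u^a$ be the node reached from $u$ by moving towards the root for as long as the edge crossed has a label $>a$. Let $Q_a(u)$ be the set of proper descendants of $u^a$ that are reached from $u^a$ along edges with labels $\ge a$.

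\begin{lemma}\label{frame}
The relations $Q_a$ make $W$ a $P$-frame. If $[a]\chi\in\Sigma\cap w_u$ and $v\in Q_a(u)$, then $\chi\in w_v$ and $s(v)\le s(u)+1$.
\end{lemma}

\begin{proof}
If $v\in Q_a(u)$, then $v^a$ lies on the path from $u^a$ to $v$. Hence $Q_a(v)\subseteq Q_a(u)$, so $Q_a$ is transitive. Let $a<c$ and $v\in Q_c(u)$. Both $u$ and $v$ are reached from $u^c$ along labels $>a$, so $u^a=(u^c)^a=v^a$. This gives $v\in Q_a(u)$ and $Q_a(v)=Q_a(u)$.

For the second claim, Lemma~\ref{tree}(1) carries $[a]\chi$ from $u$ to $u^a$, and then carries $\chi$ and $[a]\chi$ from $u^a$ to $v$. The labels between $u^a$ and $v$ have the lower bound $a\in E$. So $s(v)\le s(u^a)+1\le s(u)+1$.
\end{proof}

\section{Completeness}\label{scomp}

The tree supplies witnesses for the diamonds, and the frame controls the boxes. Consequently we need very little from the space.

\begin{prop}\label{transfer}
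Let $\phi$ be $\glp_P$-consistent. There are a finite $P$-frame $W$ and $n<\omega$ with the following property. Suppose that $X$ is a $\glp_P$-space, and that some topology on $X$ refines $\T_a$ for each $a$ occurring in $\phi$ and has $d^nX\ne\varnothing$. Then $\phi$ is satisfiable in a subspace of $X\times W$.
\end{prop}

\begin{proof}
Take $W$ from Section~\ref{stree}. Write $|u|$ for the distance of $u$ from the root, and let $n=\max_u|u|$. With $d$ the derived set operator of the given refinement, put
\[
Y=\{(x,u)\in X\times W: x\in d^{\,n-|u|}X\}.
\]
Make a variable $p$ true at $(x,u)\in Y$ when $p\in w_u$. We claim that if $\psi\in\Sigma$ has modal depth at most $D-s(u)$, then $\psi$ is true at $(x,u)$ in $Y$ if and only if $\psi\in w_u$. We use induction on $\psi$. Only the case $\psi=[a]\chi$ needs an argument.

Suppose $[a]\chi\in w_u$. By Lemma~\ref{frame} and the induction hypothesis, $\chi$ is true at every $(y,v)\in Y$ with $v\in Q_a(u)$. By \eqref{deriv}, $[a]\chi$ is true at $(x,u)$.

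Suppose $[a]\chi\notin w_u$. Since $s(u)<D$, there is a child $v$ of $u$ along an edge labelled $a$ with $\chi\notin w_v$. Then $v\in Q_a(u)$ and $s(v)\le s(u)+1$. By the induction hypothesis, $\chi$ is false at $(y,v)$ for all $y\in d^{\,n-|v|}X$. Moreover,
\[
x\in d\,(d^{\,n-|v|}X)\subseteq d_a(d^{\,n-|v|}X).
\]
By \eqref{deriv}, $[a]\chi$ is false at $(x,u)$.

It follows that $\phi$ is true at $(x,u)$ whenever $u$ is the root and $x\in d^nX$.
\end{proof}

\begin{theorem}\label{complete}
If $P$ is locally well-founded, then $\glp_P$ is strongly complete for $\glp_P$-spaces, and it is the logic of a single $\glp_P$-space of cardinality at most $|P|+\aleph_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{exist}, Lemma~\ref{product} and Proposition~\ref{transfer}, each consistent formula is satisfiable in a $\glp_P$-space of cardinality at most $|P|+\aleph_0$. There are $|P|+\aleph_0$ formulas, so the sum of these spaces is as required. Strong completeness follows from Lemma~\ref{bouquet}.
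\end{proof}

The proof of strong completeness works for any set of variables. By contrast, $\glp_\omega$ is not strongly complete for the spaces of Beklemishev and Gabelaia \cite{AS}.

When $P$ is an ordinal, we may apply Proposition~\ref{transfer} to the spaces of \cite{FD}. This preserves the bound on ranks and the explicit valuations obtained there.

\begin{cor}\label{ordinals}
Let $\Lambda>0$ be any ordinal. Each $\glp_\Lambda$-consistent formula is satisfiable in a $\glp_\Lambda$-space whose $\T_0$-rank is less than $e^\Lambda1$. On the same set and under the same valuation, it is satisfiable in a provability ambiance that is a subspace of the product of a shifted Icard space with a finite frame.
\end{cor}

\begin{proof}
Let $\lambda<\Lambda$ bound the modalities of the formula, and take $W$ and $n$ from Proposition~\ref{transfer}. By \cite[Section 8]{FD}, every ordinal carries a $\glp_\Lambda$-space in which each $\T_\xi$ has rank function $\ell^{1+\xi}$. Use the ordinal $e^{1+\lambda}n+1$, with $\T_\lambda$ as the refinement. Its greatest point has $\T_\lambda$-rank $n$. By Lemma~\ref{product}, all points of $Y$ have $\T_0$-rank at most $e^\lambda n$, and $e^\lambda n+1<e^\lambda\omega\le e^\Lambda1$.

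For the second claim, replace $\T_\xi$ by $\I_{1+\xi}$. This does not change the ranks, so it does not change $Y$ or the valuation. Call a set \emph{simple} if it is a Boolean combination of sets $\{\gamma:\ell^\xi\gamma>\alpha\}$. By \cite[Section 7]{FD}, the simple sets make the Icard space a provability ambiance. Admit those subsets of $Y$ whose section at each $u\in W$ is simple. By \eqref{deriv} and the finiteness of $W$, they are closed under the derived set operators of $Y$. The proofs of Lemma~\ref{product} and Proposition~\ref{transfer} now apply unchanged.
\end{proof}

The bound $e^\Lambda1$ cannot be lowered, by the computation of the ranks of worms in \cite[Section 13]{FD}.

\section{Descending sequences and the converse}\label{sconv}

We now show that the hypothesis of Theorem~\ref{complete} is necessary, even if valuations may be restricted.

\begin{lemma}\label{obstruction}
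Let $a_0>a_1>\cdots$ in $P$. If in a provability ambiance all the $\T_{a_n}$ refine one scattered topology $\T$, then $\T_{a_0}$ is discrete.
\end{lemma}

\begin{proof}
Put $A=\bigcup_nd_{a_n}X$, and let $x\in d_{a_n}X$. The set $d_{a_{n+1}}X$ contains $x$ and is $\T_{a_n}$-open. Since $x$ is not $\T_{a_n}$-isolated, it is a $\T_{a_n}$-limit point of this set, and hence a $\T$-limit point of $A$. Thus $A$ has no $\T$-isolated point, so it is empty.
\end{proof}

\begin{lemma}\label{cons}
For every partial order $P$ and every $a\in P$, the formula $[a]\bot$ is not derivable in $\glp_P$.
\end{lemma}

\begin{proof}
A derivation would take place in $\glp_{P'}$ for some finite $P'\subseteq P$ containing $a$. But Theorem~\ref{exist} gives a $\glp_{P'}$-space in which $\T_a$ is not discrete.
\end{proof}

In particular, if $P$ is ill-founded, then $\glp_P$ is incomplete for structures on ordinals whose topologies refine the initial segment topology. So already for $P=\mathbb Z$ one has to leave the setting of \cite{BG,FD}.

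\begin{theorem}\label{main}
For every partial order $P$, the following are equivalent.
\begin{enumerate}
\item No infinite descending sequence in $P$ has a lower bound.
\item $\glp_P$ is complete for provability ambiances.
\item $\glp_P$ is complete for $\glp_P$-spaces.
\item $\glp_P$ is strongly complete for $\glp_P$-spaces.
\item $\glp_P$ is the logic of a single $\glp_P$-space of cardinality at most $|P|+\aleph_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{complete}, (1) implies (4) and (5). Each of these implies (3), and (3) implies (2). Suppose that $a_0>a_1>\cdots$ has a lower bound $b$. By Lemma~\ref{obstruction} with $\T=\T_b$, the formula $[a_0]\bot$ is valid in all provability ambiances. By Lemma~\ref{cons}, (2) fails.
\end{proof}

These discrete topologies are the only source of incompleteness. Let $P_0$ be the set of those $a\in P$ such that the interval $\{c:b\le c\le a\}$ is well-founded for every $b\le a$. Then $P_0$ is downward closed in $P$ and locally well-founded.

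\begin{theorem}\label{logic}
For every partial order $P$, the formulas valid in all $\glp_P$-spaces are exactly those derivable in $\glp_P$ with the additional axioms $[a]\bot$ for $a\in P\setminus P_0$. The same holds for provability ambiances.
\end{theorem}

\begin{proof}
If $a\notin P_0$, there is a sequence $a\ge a_0>a_1>\cdots$ with a lower bound. So $\T_a$ is discrete by Lemma~\ref{obstruction}, and the new axioms are sound.

Suppose that $\phi$ is not derivable in the extended system. Replace each maximal subformula $[a]\psi$ with $a\notin P_0$ by $\top$, obtaining $\phi'$. The extended system proves $\phi\leftrightarrow\phi'$, so $\phi'$ is not a theorem of $\glp_{P_0}$. By Theorem~\ref{complete}, it fails in some $\glp_{P_0}$-space. Give that space the discrete topology at each $a\notin P_0$. Since $P_0$ is downward closed, the result is a $\glp_P$-space, and it refutes $\phi$.
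\end{proof}

\begin{example}
The logic $\glp_{\mathbb Z}$ is the logic of a countable space. Every topology of every $\glp_{\mathbb Q}$-space is discrete. If $P$ is a linear order with a least element, then $P_0$ is its longest well-ordered initial segment, and all modalities outside $P_0$ are topologically trivial.
\end{example}

\section{Concluding remarks}

Topological completeness of $\glp_P$ depends neither on the size of $P$ nor on its being linear or well-founded. Proposition~\ref{transfer} reduces it to the existence of spaces that are far enough from discrete, and Theorem~\ref{exist} and Lemma~\ref{obstruction} decide when these exist.

Our spaces are not Beklemishev--Gabelaia spaces, even when $P$ is an ordinal, and we make no claim about completeness for that particular class. We also leave open the global form of the theorem. Shamkanov \cite{Sh20,Sh25} showed that a $\glp_\omega$-algebra embeds into the powerset algebra of a space exactly when it is $\Box$-founded. It is natural to ask whether this remains true over every partial order, with foundedness required for each modality. Our witness trees depend on a bound on modal depth, so they do not answer this question.

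\end{document}
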